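# Beyond dual-modularity: the exact scope of density decomposition, and sharp convergence rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Ma proved that, for a supermodular reward and a submodular cost, an allocation realizes the density decomposition if and only if it is lexicographically optimal, if and only if it is locally maximin. We extend this equivalence, with a linear error bound, to any number of resources and to a class of nonlinear, agent-specific satisfaction functions. We then prove that no larger class of continuous, strictly increasing satisfaction functions with a common range is possible.

We also show that repeatedly sorting the agents by satisfaction reaches the fair vector at rate $1/T$. In the dual-modular case the constant is an explicit polynomial. For Greedy++ the coordinatewise error is at most $n\Delta/(2T)$, where $\Delta$ is the largest marginal value. For the sorting rule we prove that the factor $n$ is necessary.

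## 1. Previous results

Let $V$ be a set of $n$ agents. All set functions vanish on $\emptyset$. Write $x(S)=\sum_{v\in S}x_v$ and $h(A\mid C)=h(A\cup C)-h(C)$.

A *dual-modular instance* consists of a monotone supermodular $f$ and a strictly monotone submodular $g$. An allocation $(x,y)$ satisfies $x(S)\ge f(S)$ and $y(S)\le g(S)$ for all $S$, with equality at $V$. Its densities are $\rho_v=x_v/y_v$. The *density decomposition* repeatedly contracts the largest set maximizing $f/g$, and assigns that ratio $\rho^*_v$ to each member $v$.

**Structure.** The main theorem of Chan and Ma [CM, Theorem 1.1] says that three conditions are equivalent: $\rho=\rho^*$, lexicographic optimality, and the locally maximin condition.

For one resource this goes back to Fujishige [F80], and it is known there for nonlinear satisfaction as well [F05, §§8–9]. For two resources and the ratio $x/y$, much of the structure is also classical. See Nakamura's universal pair of bases [N], Murota's characterization of that pair by divergences [M], and the least favourable pairs of Huber and Strassen [HS]. Fujishige and Nagano [FN] extend the universal pair to nonlinearly parametrized submodular intersection. I know of no earlier result that determines for which satisfaction functions of several resources the equivalence holds.

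**Rates.** The following bounds are known for $T$ steps of Frank–Wolfe and its variants.

- For dual-modular instances with $f(V)=g(V)=1$, the density error is $O(g_{\min}^{-5/2}T^{-1/2})$ in $\ell_2$, where $g_{\min}=\min_v g(v\mid V-v)$ [CM].
- For $g(S)=|S|$, Greedy++ [B+] finds a $(1-\varepsilon)$-approximate densest set in $O(\Delta\log n/(\rho^*_{\max}\varepsilon^2))$ rounds [CQT]. Its loads converge at rate $\tilde O(T^{-1/2})$ [HQC].
- Greedy tree packing, with $n$ edges and connectivity $c$, has $\ell_\infty$ error $O(\sqrt{\log n/(cT)})$ [T]. This is nearly tight for $T$ up to about the squared number of vertices [AK].
- Harks [H] recently proved an $O(1/T)$ distance bound for Frank–Wolfe on polytopes. His constant is instance-dependent and not explicit. His coercivity hypothesis covers modular $g$, but it forces a unique optimum, which dual-modular instances need not have.

## 2. New results

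### 2.1 The equivalence and its exact scope

Let $F=(F_1,\dots,F_d)$ be supermodular functions on $V$, not necessarily monotone. An *allocation* gives each agent a bundle $z_v\in\mathbb R^d$, with $z(S)\ge F(S)$ coordinatewise for all $S$ and $z(V)=F(V)$. A set $S$ is *tight* if $z(S)=F(S)$.

An order $\sigma$ of $V$ defines the allocation $F^\sigma_v=F(v\mid\{w:w\prec_\sigma v\})$. Every prefix of $\sigma$ is tight for $F^\sigma$.

Agent $v$ has a continuous satisfaction function $u_v$. Put
$$u(z)=(u_v(z_v))_{v\in V},\qquad S_\lambda(z)=\{v:u_v(z_v)\ge\lambda\}.$$
An allocation $z$ is *lexicographically optimal* if it lexicographically minimizes $u(z)$ sorted in decreasing order. It is *locally maximin* if every $S_\lambda(z)$ is tight.

Let $I=[\lambda_-,\lambda_+]$ be the smallest interval containing all satisfaction values that occur in allocations.

**Definition.** The instance is *aligned* if for every $\lambda\in I$ there are a vector $p(\lambda)\in\mathbb R^d_{\ge0}$, strictly positive when $\lambda>\lambda_-$, and numbers $b_v(\lambda)$ such that
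$$r_v(z,\lambda):=p(\lambda)\cdot z_v-b_v(\lambda)$$
has the same sign as $u_v(z_v)-\lambda$, for all agents $v$ and allocations $z$.

Three examples are:

- **Dual-modular instances.** Take $F=(f,-g)$, $z_v=(x_v,-y_v)$, $p(\lambda)=(1,\lambda)$ and $b_v=0$.
- **One resource**, with arbitrary strictly increasing $u_v$.
- **Internal rate of return.** Agents share a cost $y$ now and rewards $x_1,\dots,x_{d-1}$ in later periods, and all shares are positive. Satisfaction is the root $\lambda>0$ of $\sum_j\lambda^{-j}x_{v,j}=y_v$. For $d=2$ this is the density.

Define
$$h_\lambda(S)=p(\lambda)\cdot F(S)-\sum_{v\in S}b_v(\lambda),\qquad H^*(\lambda)=\max_S h_\lambda(S),\qquad H(z,\lambda)=\sum_v r_v(z,\lambda)^+ .$$
The *decomposition vector* is
$$u^*_v=\max\{\lambda\in I: v\text{ lies in some maximizer of }h_\lambda\}.$$

**Theorem 1.** In an aligned instance $u^*$ is well defined, and the following are equivalent for an allocation $z$:

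1. $u(z)=u^*$;
2. $z$ is lexicographically optimal;
3. $z$ is locally maximin;
4. $z$ minimizes $H(\cdot,\lambda)$ for all $\lambda\in I$ simultaneously.

If $u^*$ takes $k$ distinct values, some mixture of at most $n-k+1$ allocations $F^\sigma$ satisfies these conditions.

Moreover, for every allocation $z$ and agent $v$, with $\lambda=u_v^*$ and $S=S_\lambda(z)$,
$$|r_v(z,\lambda)|\ \le\ H(z,\lambda)-H^*(\lambda)\ \le\ p(\lambda)\cdot\big(z(S)-F(S)\big).\tag{1}$$

In a dual-modular instance, $u^*=\rho^*$.

Theorem 1 therefore contains the theorem of Chan and Ma. In their setting, (1) reads
$$y_v|\rho_v-\rho_v^*|\le \big(x(S)-f(S)\big)+\rho^*_v\big(g(S)-y(S)\big),\qquad S=\{w:\rho_w\ge\rho_v^*\}.$$

The next theorem shows that alignment is necessary. Let $n\ge2$. For each $v$, let $X_v\subseteq\mathbb R^d$ be a product of open intervals, and let $u_v:X_v\to\mathbb R$ be continuous and strictly increasing in every coordinate. Assume all $u_v$ have the same range $J$. Call a supermodular $F$ *admissible* if all its allocations satisfy $z_v\in X_v$.

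**Theorem 2.** The following are equivalent.

- (a) For every admissible $F$, every locally maximin allocation is lexicographically optimal.
- (b) For every admissible $F$, all locally maximin allocations have the same satisfaction vector.
- (c) For every $\lambda\in J$ there are $p(\lambda)\in\mathbb R^d_{>0}$ and numbers $b_v(\lambda)$ such that $u_v(\xi)-\lambda$ has the sign of $p(\lambda)\cdot\xi-b_v(\lambda)$, for all $v$ and all $\xi\in X_v$.

Condition (c) says that indifference surfaces of equal level are parallel hyperplanes. It parallels Gorman's aggregation condition in consumer theory [G]. No smoothness or concavity is assumed. For example, the equivalence already fails if one agent measures $x/y$ and another measures $2x/y$.

### 2.2 Reaching the fair vector

Fix $\ell\ge1$. A *run* is a sequence
$$z^t=(1-\gamma_t)z^{t-1}+\gamma_tF^{\sigma_t},\qquad \gamma_t=\frac{\ell}{t+\ell-1},\qquad t\ge1.$$
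Note that $\gamma_1=1$. Under the *sorting rule*, $\sigma_1$ is arbitrary, and for $t\ge2$ the order $\sigma_t$ sorts $u(z^{t-1})$ decreasingly, with arbitrary ties. For dual-modular instances and $\ell=2$, this is the Frank–Wolfe algorithm of [CM].

For a dual-modular instance put
$$\kappa=\frac{g(V)}{g_{\min}},\qquad \omega=\max_v\frac{g(\{v\})}{g(v\mid V-v)},\qquad R=\max_v\frac{f(v\mid V-v)}{g(v\mid V-v)}.$$
All densities lie in $[0,R]$. If $g(S)=|S|$, then $\kappa=n$, $\omega=1$ and $R=\Delta:=\max_vf(v\mid V-v)$.

For $L\ge0$, call a run *$L$-greedy* if, for all $t,v,w$,
$$\rho^t_v>\rho^t_w+L\gamma_t\quad\Longrightarrow\quad v\prec_{\sigma_t}w .$$

**Theorem 3.** In a dual-modular instance, the sorting rule is $\omega R$-greedy. Every $L$-greedy run satisfies, for all $T\ge1$,
$$\|\rho^T-\rho^*\|_\infty\le\eta_T:=\begin{cases}\frac12\,\kappa\,L\gamma_T& g\text{ modular},\ \ell\ge1,\\[2pt] \frac12\,\kappa^{1+1/\ell}L\gamma_T& g\text{ arbitrary},\ \ell\ge2.\end{cases}$$
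Also, some prefix $S$ of one of $\sigma_1,\dots,\sigma_T$ has $f(S)/g(S)\ge\rho^*_{\max}-\eta_T$.

**Theorem 4.** For every even $n$ there is an instance with $g(S)=|S|$ and $R\le4$ on which the sorting rule satisfies
$$\limsup_{T\to\infty}\|\rho^T-\rho^*\|_\infty/\gamma_T\ge n/16,$$
for every $\ell\ge1$, every start and every tie-breaking rule.

On that instance Theorem 3 gives the upper bound $2n\gamma_T$. So Theorem 3 is sharp in the worst case, up to an absolute constant, when $g$ is modular or $\ell\ge\max\{2,\ln\kappa\}$.

The rate $1/T$ persists for smooth aligned instances, including the internal rate of return.

**Theorem 5.** In an aligned instance, suppose $p$ and the $b_v$ extend to $C^2$ functions on a compact interval $I'$ that contains $I$ in its interior. Suppose that, for all allocations and all $\lambda\in I'$,
$$\partial_\lambda r_v\le-m<0,\qquad |r_v|\le M,\qquad \sum_v|\partial_\lambda r_v|\le G.$$
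Then the sorting rule with $\ell=2$ satisfies $\limsup_T T\,\|u(z^T)-u^*\|_\infty\le 8MG^2/m^3$.

**Standard facts.** We use the theorems of Carathéodory and Rademacher, and two facts about a supermodular function $h$ [F05]. Its base polytope $\{\xi:\xi(S)\ge h(S)\ \forall S,\ \xi(V)=h(V)\}$ is the convex hull of the vectors $h^\sigma$. The sets that are tight at a point of this polytope are closed under union and intersection.

## 3. Proof of Theorem 1

Write $r_S=\sum_{v\in S}r_v$. For every allocation $z$ and every $\lambda\in I$,
$$H(z,\lambda)\ \ge\ r_S(z,\lambda)\ =\ h_\lambda(S)+p(\lambda)\cdot\big(z(S)-F(S)\big)\ \ge\ h_\lambda(S).\tag{2}$$

**Condition 2 implies condition 3.** Suppose $S=S_\lambda(z)$ is not tight in resource $j$. If for every $v\in S$ and $w\notin S$ some $j$-tight set contained $v$ but not $w$, then $S$ would be a union of intersections of $j$-tight sets, and hence $j$-tight. So some pair $v\in S$, $w\notin S$ has no such set. We can then move a small amount of resource $j$ from $v$ to $w$ and stay feasible.

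Let $\mu=u_v(z_v)$. Then $\mu>u_w(z_w)\ge\lambda_-$, so $p_j(\mu)>0$. The move therefore takes $v$ strictly below level $\mu$. By continuity $w$ stays below $\mu$. This is a lexicographic improvement, so $z$ was not optimal.

A lexicographically optimal allocation exists by compactness. Hence a locally maximin allocation exists.

**Condition 3 implies conditions 1 and 4.** Let $z^*$ be locally maximin. Both $S_\lambda(z^*)$ and $\{v:u_v(z^*_v)>\lambda\}$ are upper level sets of $u(z^*)$, so both are tight. For each of them, equality holds throughout (2). Thus both maximize $h_\lambda$, and $H(z^*,\lambda)=H^*(\lambda)$. Since (2) gives $H(z,\lambda)\ge H^*(\lambda)$ for all $z$, condition 4 follows.

If $S\not\subseteq S_\lambda(z^*)$, the first inequality in (2) is strict for $z^*$. So $S_\lambda(z^*)$ is the largest maximizer of $h_\lambda$. It follows that $u^*$ is well defined and equals $u(z^*)$.

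**The bound (1).** Let $\lambda=u^*_v$. We have just seen that $h_\lambda$ has a maximizer $A$ containing $v$ and a maximizer $A'$ not containing $v$. By (2),
$$H(z,\lambda)\ge r_{A-v}(z,\lambda)\ge H^*(\lambda)-r_v(z,\lambda),$$
$$H(z,\lambda)\ge r_{A'+v}(z,\lambda)\ge H^*(\lambda)+r_v(z,\lambda).$$
This proves the first inequality. For the second, take $S=S_\lambda(z)$ in (2), and use $H(z,\lambda)=r_S(z,\lambda)$ and $h_\lambda(S)\le H^*(\lambda)$.

**The remaining implications.** By (1), condition 4 implies condition 1. A lexicographically optimal allocation exists and has satisfaction vector $u^*$, so condition 1 implies condition 2.

**Mixtures.** Let $\lambda_1>\dots>\lambda_k$ be the values of $u^*$. Here and below, put
$$B_i=\{v:u_v^*=\lambda_i\},\qquad C_i=B_1\cup\dots\cup B_i,\qquad C_0=\emptyset.$$
The function $A\mapsto p(\lambda_i)\cdot F(A\mid C_{i-1})$ on subsets of $B_i$ is supermodular. Since $C_{i-1}$ and $C_i$ are tight for $z^*$, its base polytope contains the vector with entries $p(\lambda_i)\cdot z_v^*=b_v(\lambda_i)$. This vector is therefore the expected marginal vector of some random order of $B_i$.

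Concatenate these random orders. The resulting $\sigma$ satisfies $\mathbb E\,r_v(F^\sigma,u_v^*)=0$ for all $v$. Each vector $(r_v(F^\sigma,u^*_v))_v$ sums to zero on every $B_i$, so these vectors lie in a space of dimension $n-k$. By Carathéodory's theorem, some mixture of at most $n-k+1$ of them is zero. The corresponding mixture of the $F^\sigma$ satisfies condition 1.

**The dual-modular case.** For nonempty $A\subseteq V\setminus C_{i-1}$, tightness of $C_{i-1}$ gives
$$f(A\mid C_{i-1})-\lambda_i\,g(A\mid C_{i-1})\le x^*(A)-\lambda_iy^*(A)\le0.$$
Equality holds throughout for $A=B_i$, and can hold only if $A\subseteq B_i$. So $B_i$ is the largest densest set after contracting $C_{i-1}$, and its density is $\lambda_i$. Hence $u^*=\rho^*$. ∎

## 4. Proof of Theorem 2

Under (c) every admissible instance is aligned, so Theorem 1 gives (a) and (b). Conversely, assume (a) or (b). Fix $\lambda\in J$ and let $\Sigma_v=u_v^{-1}(\lambda)$.

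**Step 1: test instances.** Take $v\ne w$, $a_v\in\Sigma_v$ and $a_w\in\Sigma_w$. Give every other agent $i$ an arbitrary bundle $a_i\in X_i$. For small $\varepsilon>0$ define
$$F_j(S)=\sum_{i\in S}a_{i,j}-\varepsilon\cdot\mathbf 1\big[\,|S\cap\{v,w\}|=1\,\big].$$
This is a modular function minus a cut function, so it is supermodular. Its allocations are exactly those with $z_v=a_v+\zeta$ and $z_w=a_w-\zeta$, where $\|\zeta\|_\infty\le\varepsilon$, and with all other bundles fixed. So $F$ is admissible for small $\varepsilon$.

Every set containing both or neither of $v,w$ is tight. Hence every allocation in which $v$ and $w$ are equally satisfied is locally maximin. Comparing with $\zeta=0$, either (a) or (b) gives
$$\|\zeta\|_\infty\le\varepsilon,\quad u_v(a_v+\zeta)=u_w(a_w-\zeta)\quad\Longrightarrow\quad\text{both values equal }\lambda.\tag{3}$$

**Step 2: level sets as Lipschitz graphs.** Let $\Omega_v=\Sigma_v+\mathbb R\mathbf 1$. For $\xi\in\Omega_v$, let $\psi_v(\xi)$ be the unique $s$ with $\xi-s\mathbf 1\in\Sigma_v$. Then $\psi_v(\xi+s\mathbf1)=\psi_v(\xi)+s$. On $\Omega_v\cap X_v$, the function $\psi_v$ has the sign of $u_v-\lambda$.

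No point of $\Sigma_v$ exceeds another in every coordinate, so $\psi_v$ is 1-Lipschitz for $\|\cdot\|_\infty$. Also
$$\zeta-\|\zeta\|_\infty\mathbf1\ \le\ 0\ \le\ \zeta+\|\zeta\|_\infty\mathbf 1.\tag{4}$$
By (4) and the intermediate value theorem, $\Omega_v$ contains a neighbourhood of each point of $\Sigma_v$. So $\Omega_v$ is open.

**Step 3: local flatness.** Let $\|\zeta\|_\infty\le\varepsilon/2$. By (4) and the intermediate value theorem, some $s$ with $|s|\le\|\zeta\|_\infty$ satisfies
$$u_v(a_v+\zeta-s\mathbf1)=u_w(a_w-\zeta+s\mathbf1).$$
By (3), both sides equal $\lambda$. Therefore
$$\psi_v(a_v+\zeta)=-\psi_w(a_w-\zeta)\quad\text{for all small }\zeta.\tag{5}$$

Fix $w$. By Rademacher's theorem and translation along $\mathbf 1$, the function $\psi_w$ is differentiable at some point of $\Sigma_w$. Let $p$ be its gradient there. By (5), for every $v\ne w$ the function $\psi_v$ is differentiable with gradient $p$ at every point of $\Sigma_v$. Applying (5) again gives the same conclusion for $w$. By translation, every $\psi_v$ has gradient $p$ on all of $\Omega_v$.

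Consequently, near any $a\in\Sigma_v$, the sign of $u_v(\xi)-\lambda$ is the sign of $p\cdot(\xi-a)$. Strict monotonicity forces every coordinate of $p$ to be positive.

**Step 4: global flatness.** Fix $a\in\Sigma_v$ and let $P=\{\xi\in X_v:p\cdot\xi=p\cdot a\}$. The set $\Sigma_v\cap P$ is nonempty and closed in $P$, and by Step 3 it is open in $P$. Since $P$ is convex, $P\subseteq\Sigma_v$.

Suppose $\xi\in X_v$ and $p\cdot\xi>p\cdot a$. The segment from the coordinatewise minimum $\xi\wedge a\in X_v$ to $\xi$ meets $P$ at a point $\xi'\le\xi$ with $\xi'\ne\xi$. Thus $u_v(\xi)>\lambda$. The case $p\cdot\xi<p\cdot a$ is symmetric. This proves (c), with $b_v(\lambda)=p\cdot a$. ∎

## 5. Proof of Theorem 3

### 5.1 The sorting rule is $\omega R$-greedy

For $t=1$ the condition is vacuous, because densities lie in $[0,R]$.

For $t\ge2$, the density $\rho^t_v$ is a convex combination of $\rho_v^{t-1}$ and $f_v^{\sigma_t}/g_v^{\sigma_t}\in[0,R]$. The latter has weight $\gamma_tg_v^{\sigma_t}/y_v^t\le\beta:=\min\{1,\omega\gamma_t\}$. Hence
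$$(1-\beta)\rho_v^{t-1}\le\rho_v^t\le(1-\beta)\rho_v^{t-1}+\beta R.$$
If $w\prec_{\sigma_t}v$, then $\rho^{t-1}_w\ge\rho^{t-1}_v$. So $\rho_v^t-\rho_w^t\le\beta R\le\omega R\gamma_t$, as required.

### 5.2 A comparison lemma

Fix a locally maximin allocation $(x^*,y^*)$. Call $c\in\mathbb R^V$ *compatible* with an order $\sigma$ if
$$c_v>c_w\ \text{ and }\ \rho_v^*\ge\rho_w^*\quad\Longrightarrow\quad v\prec_\sigma w.$$
This is weaker than asking $\sigma$ to sort $c$. The next lemma is in the spirit of the known order-monotonicity properties of subgradients of submodular functionals.

**Lemma 6.** If $c$ is compatible with $\sigma$, then $c\cdot f^\sigma\le c\cdot x^*$ and $c\cdot g^\sigma\ge c\cdot y^*$.

*Proof.* Let $(h,\xi)$ be either $(f,x^*)$ or $(-g,-y^*)$. In both cases $h$ is supermodular, $\xi$ lies in its base polytope, and every $C_i$ is tight for $\xi$. We must show $c\cdot h^\sigma\le c\cdot\xi$.

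The vector $c$ is a multiple of $\mathbf 1$ plus a nonnegative combination of the indicators of its upper level sets. Each such indicator is compatible with $\sigma$. Since $h^\sigma(V)=\xi(V)$, we may assume $c=\mathbf 1_S$.

Let $P_i$ be the shortest prefix of $\sigma$ containing $S\cap C_i$. Any $w\in P_i\setminus S$ precedes some $v\in S\cap C_i$, so compatibility gives $\rho_w^*>\rho_v^*$. Thus $P_i\setminus S\subseteq C_{i-1}$ for $i\ge1$.

Put $E_i=P_i\cup C_i$ and $N_i=P_i\cup C_{i-1}$. The inclusions $S\cap C_i\subseteq P_i$ and $P_i\setminus S\subseteq C_{i-1}$ give
$$P_i\setminus E_{i-1}=S\cap(P_i\setminus P_{i-1}),\qquad C_i\setminus N_i=B_i\setminus S.$$
Now $P_i$ is tight for $h^\sigma$, and $C_i$ is tight for $\xi$. By feasibility and then supermodularity,
$$h^\sigma\big(S\cap(P_i\setminus P_{i-1})\big)\le h(P_i)-h(P_i\cap E_{i-1})\le h(N_i)-h(E_{i-1}),$$
$$\xi(B_i\setminus S)\le h(C_i)-h(C_i\cap N_i)\le h(E_i)-h(N_i).$$
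Sum both lines over $i=1,\dots,k$. The right sides telescope, giving $h^\sigma(S)+\xi(V\setminus S)\le h(V)=\xi(V)$. Hence $h^\sigma(S)\le\xi(S)$. ∎

### 5.3 A barrier lemma

Fix a linear form $\Lambda_v:\mathbb R^2\to\mathbb R$ for each agent, and put
$$W^t_v=\Lambda_v(x_v^t,y_v^t),\qquad e^t_v=W_v^t/y_v^t,\qquad D^t_v=\Lambda_v(f_v^{\sigma_t},g_v^{\sigma_t}).$$
Then $W^t=(1-\gamma_t)W^{t-1}+\gamma_tD^t$. Call a nonempty set $S$ *separated at time $t$* if $e_v^t>e_w^t+L\gamma_t$ for all $v\in S$ and $w\notin S$. In particular, $V$ is always separated.

**Lemma 7.** Suppose $D^t(S)\le0$ whenever $S$ is separated at a time $t\le T$. Then $e_v^T\le\eta_T$ for all $v$.

The proof adapts the invariant behind the $(n-1)/2$ bound for greedy carpool scheduling [A+, C+]. Here the weights $y^t$ are unequal and change with time, and the barrier shrinks.

*Proof.* Divide $f$ and $g$ by $g_{\min}$. This leaves $e^t$ unchanged and gives $y_v^t\ge1$ and $y^t(V)=\kappa$.

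Let $q=1$ in the modular case and $q=1-1/\ell$ otherwise, so that $q\in[\frac12,1]$. On $[0,\kappa]$ define
$$\pi(s)=s(\kappa-s),\qquad \phi(s)=\tfrac12\kappa^{2-2q}\pi(s)^q .$$
Since $\pi\le\kappa^2/4$, on $(0,\kappa)$ we have
$$\phi''\le-q\kappa^{2-2q}\pi^{q-1}\le-q\,4^{1-q}\le-1.$$
The last step holds because $q4^{1-q}$ is log-concave and equals $1$ at $q=\frac12$ and $q=1$.

We claim that
$$W^t(S)\le L\gamma_t\,\phi(y^t(S))\qquad\text{for all }S\subseteq V\text{ and }1\le t\le T.\tag{6}$$
Suppose (6) first fails at time $t$. Let $S$ be inclusion-minimal among the sets with the largest violation. Then $S\neq\emptyset$. Put $s=y^t(S)$. For $v\in S$ and $w\notin S$, comparing $S$ with $S-v$ and $S+w$ gives
$$e_v^t>L\gamma_t\frac{\phi(s)-\phi(s-y_v^t)}{y_v^t},\qquad e_w^t\le L\gamma_t\frac{\phi(s+y_w^t)-\phi(s)}{y_w^t}.$$
Since $\phi''\le-1$, the first quotient exceeds the second by at least $(y_v^t+y_w^t)/2\ge1$. So $S$ is separated, and $D^t(S)\le0$.

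If $t=1$, this says $W^1(S)\le0$, a contradiction. If $t\ge2$, then (6) at time $t-1$ gives
$$W^t(S)\le(1-\gamma_t)W^{t-1}(S)\le L\gamma_t\,\alpha_t\,\phi(y^{t-1}(S)),$$
where
$$\alpha_t:=\frac{(1-\gamma_t)\gamma_{t-1}}{\gamma_t}=\frac{t-1}{t+\ell-2}.$$
To reach a contradiction it suffices to show $\phi(y^t(S))\ge\alpha_t\phi(y^{t-1}(S))$.

If $g$ is modular, this holds because $y^t=y^{t-1}$ and $\alpha_t\le1$. Otherwise, $\pi$ is concave and nonnegative, so $\pi(y^t(S))\ge(1-\gamma_t)\pi(y^{t-1}(S))$. Bernoulli's inequality then gives
$$(1-\gamma_t)^{-q}=\Big(1+\frac{\ell}{t-1}\Big)^{q}\le1+\frac{\ell-1}{t-1}=\frac1{\alpha_t}.$$
This proves (6).

Finally, apply (6) to $S=\{v\}$. Since $\phi(s)/s$ is nonincreasing,
$$e^T_v\le L\gamma_T\,\phi(1)\le\tfrac12\kappa^{2-q}L\gamma_T=\eta_T.\qquad∎$$

### 5.4 Three applications of the barrier lemma

**Upper bound on $\rho^T$.** Fix $\tau>0$ and put $\theta_v=\max\{\rho_v^*,\tau\}$. Take $\Lambda_v(x,y)=\tau(x/\theta_v-y)$, so that $e_v^t=\tau(\rho_v^t/\theta_v-1)$.

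Let $S$ be separated at time $t$. Suppose $v\in S$, $w\notin S$ and $\rho_v^*\ge\rho_w^*$. Then $\theta_v\ge\theta_w$ and $\rho^t_w\ge0$, so
$$L\gamma_t<e_v^t-e_w^t\le\frac{\tau}{\theta_v}(\rho_v^t-\rho_w^t).$$
As $\tau\le\theta_v$, we get $\rho_v^t>\rho_w^t+L\gamma_t$, and hence $v\prec_{\sigma_t}w$.

So $\mathbf1_S$ is compatible with $\sigma_t$. The vector $(\mathbf 1_S(v)/\theta_v)_v$ is compatible too, because $1/\theta_v$ is a positive nonincreasing function of $\rho_v^*$. By Lemma 6,
$$D^t(S)\le\tau\sum_{v\in S}\big(x_v^*/\theta_v-y_v^*\big)\le0.$$
Lemma 7 now gives $\rho_v^T-\tau\le\eta_T$ whenever $\rho_v^*\le\tau$. Letting $\tau\downarrow\rho_v^*$ yields $\rho_v^T\le\rho_v^*+\eta_T$.

**Lower bound on $\rho^T$.** Take $\Lambda_v(x,y)=\rho_v^*y-x$, so that $e^t=\rho^*-\rho^t$. Let $S$ be separated at time $t$. If $v\notin S$, $w\in S$ and $\rho_v^*\ge\rho_w^*$, then $\rho_v^t>\rho_w^t+L\gamma_t$, so $v\prec_{\sigma_t}w$.

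Hence $-\mathbf1_S$ is compatible with $\sigma_t$. So is the vector $c_v=-\rho_v^*\mathbf 1_S(v)$, because $c_v>c_w$ and $\rho_v^*\ge\rho_w^*$ force $w\in S$ and $v\notin S$. By Lemma 6,
$$\sum_{v\in S}\rho_v^*g_v^{\sigma_t}\le\sum_{v\in S}\rho_v^*y_v^*=x^*(S)\le f^{\sigma_t}(S).$$
Thus $D^t(S)\le0$, and Lemma 7 gives $\rho_v^*-\rho_v^T\le\eta_T$.

**A dense prefix.** Let $\hat\rho$ be the largest value of $f/g$ on a nonempty prefix of $\sigma_1,\dots,\sigma_T$. Take $\Lambda_v(x,y)=x-\hat\rho y$. A set $S$ separated at time $t$ is a prefix of $\sigma_t$, so $D^t(S)=f(S)-\hat\rho\, g(S)\le0$. Lemma 7 gives
$$\rho^*_{\max}=\frac{f(B_1)}{g(B_1)}\le\frac{x^T(B_1)}{y^T(B_1)}\le\max_v\rho_v^T\le\hat\rho+\eta_T.$$
This completes the proof of Theorem 3. ∎

### 5.5 Consequences

**The algorithm of Chan and Ma.** With $\ell=2$, Theorem 3 gives
$$\|\rho^T-\rho^*\|_\infty\le\frac{\kappa^{3/2}\omega R}{T+1}.$$
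If $f(V)=g(V)=1$, each of $n,\kappa,\omega,R$ is at most $1/g_{\min}$. Hence $\|\rho^T-\rho^*\|_2\le g_{\min}^{-4}/(T+1)$. This improves their $O(g_{\min}^{-5/2}T^{-1/2})$ once $T>g_{\min}^{-3}$. For smaller $T$, their bound is no better than the trivial $O(1/g_{\min})$.

**Greedy++.** Let $g(S)=|S|$ and $\ell=1$, and write $X^t=tx^t$ for the loads. Round $t$ repeatedly removes from the remaining set $A$ an element $v$ minimizing $X_v^{t-1}+f(v\mid A-v)$. That value becomes $X_v^t$. The order $\sigma_t$ is the reverse of the removal order.

If $w\prec_{\sigma_t}v$, then $w$ was still present when $v$ was removed. So $X_v^t\le X_w^{t-1}+\Delta\le X_w^t+\Delta$. The run is therefore $\Delta$-greedy, and
$$\|x^T-\rho^*\|_\infty\le\frac{n\Delta}{2T}.$$
It finds a $(1-\varepsilon)$-approximate densest set within $\lceil n\Delta/(2\varepsilon\rho^*_{\max})\rceil$ rounds.

For integer-valued $f$, distinct set densities differ by at least $1/n^2$. So Greedy++ finds an exactly densest set within $n^3\Delta$ rounds. The same argument applied to the bound of [CQT] gives $O(n^4\Delta\rho^*_{\max}\log n)$ rounds.

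**Greedy base and tree packing.** For a matroid on $n$ elements, take $g(S)=|S|$ and $f(S)=\operatorname{rk}(V)-\operatorname{rk}(V\setminus S)$. Then $f^\sigma$ is the indicator of the base found by scanning $\sigma$ backwards. Repeatedly choosing a minimum-load base is the sorting rule with $\ell=1$ and $R\le1$. After $T$ bases, every relative load is therefore within $n/(2T)$ of its ideal value.

## 6. Proof of Theorem 4

Let $V=\{1,\dots,n\}$. For $1\le i<n$, put $\theta_i=\frac14$ if $i$ is odd and $\theta_i=0$ if $i$ is even. Define
$$f(S)=2|S|-\sum_{i<n}\Big(\theta_i\,\mathbf 1[i\in S,\ i+1\notin S]+(1-\theta_i)\,\mathbf 1[i+1\in S,\ i\notin S]\Big).$$
This is a modular function minus a directed cut function, so it is supermodular.

For an order $\sigma$, let $\chi_i=1$ if $i+1$ precedes $i$, and $\chi_i=0$ otherwise. With unit vectors $\mathbf e_i$,
$$f^\sigma=2\cdot\mathbf1+\sum_{i<n}(\chi_i-\theta_i)(\mathbf e_i-\mathbf e_{i+1}).$$
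All marginals lie in $[0,4]$, so $f$ is monotone and $R\le4$. Also $f(S)\le2|S|$ with equality at $V$, so $\rho^*\equiv2$.

Put $U^t=(\rho^t-\rho^*)/\gamma_t$. We may assume this sequence is bounded, since otherwise we are done. For $t\ge2$, with $\alpha_t$ as in Lemma 7,
$$U^t=\alpha_tU^{t-1}+\sum_{i<n}(\chi_i^t-\theta_i)(\mathbf e_i-\mathbf e_{i+1}),\qquad 1-\alpha_t=O(1/t).\tag{7}$$
For even $i$, sum (7) over coordinates $1,\dots,i$ and over time. This gives $\sum_{t\le T}\chi_i^t=O(\log T)$. So there are arbitrarily long and arbitrarily late time intervals on which $\chi_i^t=0$ for all even $i$.

Apply a diagonal compactness argument along these intervals. It yields limit points $\bar U^0,\bar U^1,\dots$ of $(U^t)$ and bits $\bar\chi_i^s$ that satisfy (7) with $\alpha=1$, where $\bar\chi_i^s=0$ for all even $i$. Put $\Gamma_i^s=\bar U_i^s-\bar U_{i+1}^s$. By the sorting rule, $\bar\chi_i^{s+1}=0$ implies $\Gamma_i^s\ge0$.

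For even $i$, we therefore have $\Gamma_i^s\ge0$ for all $s$.

For odd $i$, each step changes $\Gamma_i$ by $+\frac32$ or $-\frac12$, and the change is $+\frac32$ whenever $\Gamma_i<0$. So from some step on, $\Gamma_i^s\ge-\frac12$. Both changes are congruent to $-\frac12$ modulo $2$. Hence any four consecutive values are distinct and differ by multiples of $\frac12$. Their sum is eventually at least $-\frac12+0+\frac12+1=1$.

There are $n/2$ odd indices, and $\sum_i\Gamma_i^s=\bar U^s_1-\bar U^s_n$. So for some $s$ we have $\bar U_1^s-\bar U_n^s\ge n/8$, and thus $\|\bar U^s\|_\infty\ge n/16$. Since $\bar U^s$ is a limit point of $(U^t)$, the theorem follows. ∎

## 7. Proof of Theorem 5

We use doubling of variables, a device from the numerical analysis of Hamilton–Jacobi equations [CL].

Let $K$ bound $\sum_v|\partial_\lambda^2r_v|$ over all allocations and all $\lambda\in I'$. Extend $H^*$ to $I'$ by $H^*(\lambda)=H(z^*,\lambda)$, for a fixed locally maximin $z^*$. This function is $G$-Lipschitz.

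Write $u_v^t=u_v(z_v^t)$. Since $r_v$ is affine in $z$ and $r_v(z^{t-1},u_v^{t-1})=0$, we have $|r_v(z^t,u_v^{t-1})|\le\gamma_tM$. Also $r_v(z^t,u^t_v)=0$. Therefore
$$|u_v^t-u_v^{t-1}|\le\delta_t:=\gamma_tM/m.\tag{8}$$

Put $A_t=m/(8\delta_t)$, which increases with $t$, and define
$$Q_t=\max_{\lambda,\mu\in I'}\big\{H(z^t,\lambda)-H^*(\mu)-A_t(\lambda-\mu)^2\big\}.$$
Let $(\lambda,\mu)$ attain this maximum, and let $S=\{v:u_v^t>\lambda\}$. Then $H(z^t,\lambda)=r_S(z^t,\lambda)$.

**Claim.** For all large $t$, no agent $v$ has $|u_v^t-\lambda|\le\delta_t$.

Suppose some $v$ does. For large $t$, the interval $[\lambda-2\delta_t,\lambda+2\delta_t]$ then lies in $I'$. Let $\Psi(s)=r_S(z^t,s)-A_t(s-\mu)^2$. For every $s\in I'$,
$$\Psi(s)\le H(z^t,s)-A_t(s-\mu)^2\le\Psi(\lambda).\tag{9}$$
So $\Psi'(\lambda)=0$. Since $\Psi''\ge-K-2A_t$,
$$\Psi(\lambda\pm2\delta_t)\ge\Psi(\lambda)-2K\delta_t^2-m\delta_t/2.$$

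If $v\in S$, take $s=\lambda+2\delta_t$, so that $r_v(z^t,s)\le-m\delta_t$. If $v\notin S$, take $s=\lambda-2\delta_t$, so that $r_v(z^t,s)\ge m\delta_t$. Removing $v$ from $S$ in the first case, or adding it in the second, shows
$$H(z^t,s)\ge r_S(z^t,s)+m\delta_t.$$
Now (9) gives $m\delta_t/2\le2K\delta_t^2$, which is false for large $t$. This proves the claim.

By the claim and (8), $S=\{v:u_v^{t-1}>\lambda\}$. So $S$ is a prefix of $\sigma_t$, and
$$H(z^t,\lambda)=(1-\gamma_t)\,r_S(z^{t-1},\lambda)+\gamma_th_\lambda(S)\le(1-\gamma_t)H(z^{t-1},\lambda)+\gamma_tH^*(\lambda).$$
Here $h_\lambda(S)\le H^*(\lambda)$ holds by definition when $\lambda\in I$. When $\lambda\notin I$, the set $S$ is $\emptyset$ or $V$, so $h_\lambda(S)=r_S(z^*,\lambda)\le H^*(\lambda)$.

Using $A_t\ge A_{t-1}$, we obtain for large $t$
$$Q_t\le(1-\gamma_t)Q_{t-1}+\gamma_t\big(G|\lambda-\mu|-A_t(\lambda-\mu)^2\big)\le(1-\gamma_t)Q_{t-1}+\frac{2MG^2}{m^2}\gamma_t^2.$$
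With $\gamma_t=2/(t+1)$, this gives
$$t(t+1)Q_t\le(t-1)t\,Q_{t-1}+8MG^2/m^2.$$
Hence $\limsup_T TQ_T\le8MG^2/m^2$. Finally, (1) gives
$$m|u_v^T-u_v^*|\le|r_v(z^T,u_v^*)|\le H(z^T,u_v^*)-H^*(u_v^*)\le Q_T.\qquad∎$$

## 8. Limitations

For Greedy++ and tree packing, the new bounds beat the known $T^{-1/2}$ bounds only for large $T$. For tree packing, the lower bound of [AK] shows that this is unavoidable. For nonmodular $g$ and fixed $\ell$, I do not know whether the extra factor $\kappa^{1/\ell}$ in Theorem 3 is necessary. Theorem 4 concerns the sorting rule and gives no lower bound for Greedy++.
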